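\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[2]{\medskip\noindent{\sc Step #1: {\bf #2}}.}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

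\title[Unconditional flocking with topological interactions]{Single file is the slowest flock:\\ unconditional alignment with short-range topological interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Cucker--Smale flocking theorem remains true when communication is confined to \emph{topological neighborhoods}, so that two agents interact only if the mass between them is less than a fixed $\e>0$. Agent-based, kinetic and hydrodynamic solutions in $\R^n$ or $\T^n$ align exponentially fast and keep a bounded diameter. No assumption is made on the density, on the connectivity of the flock, or on the size of the data. For purely topological kernels the rate is independent of the dimension and of the number of agents, and is optimal up to a factor of three. The proof rests on a sharp comparison principle: the velocities of any flock are majorized, at all times, by those of a flock moving in single file, and the latter solve a \emph{linear} equation on an interval. We also prove that the kinetic model is globally well-posed in every dimension.
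\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of main results}

\subsection{Flocking and the range of communication}
Can a large crowd reach a common velocity when each of its members listens only to a few others? We study this question for alignment dynamics in $\X=\R^n$ or $\T^n$. The agents carry labels $a$ in a probability space $(\cA,\mu)$, and their positions and velocities obey
\begin{equation}\label{e:main}
\dot X(t,a)=V(t,a),\qquad
\dot V(t,a)=\int_{\cA}\phi\big(X(t,a),X(t,b)\big)\big(V(t,b)-V(t,a)\big)\dd\mu(b).
\end{equation}
The symmetric kernel $\phi\geq0$ may depend on the current distribution of mass $\rho_t=X(t)_\#\mu$. System \eqref{e:main} contains the agent-based Cucker--Smale model \cite{CS}. It is also the characteristic form of the kinetic equation
\begin{equation}\label{e:kin}
\partial_tf+v\cdot\nabla_xf+\nabla_v\cdot(fF)=0,\qquad F(t,x,v)=\int\phi(x,y)(v'-v)\dd f_t(y,v'),
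\end{equation}
and of the Euler alignment system
\begin{equation}\label{e:euler}
\partial_t\rho+\nabla\cdot(\rho \mathbf u)=0,\qquad
\partial_t\mathbf u+\mathbf u\cdot\nabla \mathbf u=\int\phi(x,y)\big(\mathbf u(y)-\mathbf u(x)\big)\rho(y)\dd y ,
\end{equation}
see Section~\ref{s:solutions}. We write
\[
D(t)=\esssup_{a,b}|X(t,a)-X(t,b)|,\qquad A(t)=\esssup_{a,b}|V(t,a)-V(t,b)|
\]
for the diameter and the amplitude, and assume throughout that $D_0=D(0)$ and $A_0=A(0)$ are finite. The mean velocity $\bar v=\int V\dd\mu$ is conserved. A solution \emph{flocks} if $D$ stays bounded and $A(t)\to0$.

\medskip\noindent
{\bf Long-range communication}. If $\phi(x,y)\geq\psi(|x-y|)$ with $\psi$ non-increasing and $\int^\infty\psi=\infty$, then all solutions flock. This is the Cucker--Smale theorem \cite{CS,HT,HL}. It holds at the kinetic and hydrodynamic levels \cite{CFRT,TT}, and for rough kernels with power-like tails \cite{Sh}. Its hypothesis puts every agent in direct contact with every other.

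\medskip\noindent
{\bf Short-range communication}. If $\phi$ has a finite metric range, two distant groups may never interact. Flocking is then known under additional conditions, such as strong coupling in a chain-connected crowd \cite{MPT}, or on the circle \cite{DS}. Field observations suggest that the range used by starlings is not metric. It is measured by a number of birds, and this is believed to be the reason that their flocks hold together through large changes of density \cite{Bal}. The most direct model of this, interaction with the $k$ nearest neighbors, does not flock unconditionally either, since two distant groups of more than $k$ agents ignore each other. The results for that model assume persistent connectivity, small data, or that $k$ is at least about half of the population \cite{Has,Mar,CD}.

Shvydkoy and Tadmor \cite{ST} proposed to measure the separation of $x$ and $y$ by the mass $\rho(\Omega(x,y))$ of a region lying \emph{between} them. For the kernel
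\begin{equation}\label{e:ST}
\phi(x,y)=\frac{h(|x-y|)}{|x-y|^\alpha\,\rho(\Omega(x,y))},\qquad 0<\alpha<2,
\end{equation}
with a compactly supported $h$, they proved that smooth solutions of \eqref{e:euler} on $\T^n$ align at the rate $(\ln t)^{-1/2}$, provided that $\rho\geq c/(1+t)$. They verified this bound for $n=1$. Leslie and Peszek \cite{LP} studied kernels $\phi=g(\rho(\Omega(x,y)))$ on the line and observed that the velocity equation decouples in mass coordinates. They obtained exponential alignment when $1/g$ is integrable, or $g$ is a sufficiently singular power; both cases are long-range. Mass coordinates are not available for $n>1$. To our knowledge, no unconditional flocking theorem with a rate independent of the number of agents was known there for short-range interactions of either kind.

\subsection{Flocking in topological neighborhoods}
We take the regions of communication to be any family $\Omega(x,y)=\Omega(y,x)$, with $\{(x,y,z):z\in\Omega(x,y)\}$ Borel, such that
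\begin{equation}\label{e:lune}
\Omega(x,y)\subset\big\{z:\ |z-x|<|x-y|\ \text{ and }\ |z-y|<|x-y|\big\}.
\end{equation}
The open ball with diameter $[x,y]$ is an example, and so is the lens used in \cite{ST}. About the kernel we assume only the lower bound
\begin{equation}\label{e:kernel}
\phi(x,y)\geq\psi(|x-y|)\;g\big(\rho(\Omega(x,y))\big).
\end{equation}
Here $\psi:[0,\infty)\to(0,\infty)$ is continuous and non-increasing, while $g:[0,1]\to[0,\infty)$ is continuous, non-increasing and convex, with $g(0)>0$. The point is that $g$ may have \emph{arbitrarily small support}. The basic example is
\[
g_\e(m)=(1-m/\e)_+ .
\]
Every kernel that is bounded below on the topological neighborhoods $\{y:\rho(\Omega(x,y))<\e\}$ dominates a multiple of it, so convexity is no restriction as far as flocking is concerned. We set
\begin{equation}\label{e:lambda}
\lambda=4\int_0^{1/2}m^2g(m)\dd m,\qquad\text{so that}\quad \lambda=\frac{\e^3}{3}\ \text{ for }g=g_\e,\ \e\leq\tfrac12 .
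\end{equation}

\begin{theorem}[{\bf All solutions must flock}]\label{t:flock}
Assume \eqref{e:lune}, \eqref{e:kernel} and $\int^\infty\psi=\infty$. Define $D_\infty$ by $\int_{D_0}^{D_\infty}\psi=2A_0/\lambda$. Then every solution of \eqref{e:main} satisfies, for all $t\geq0$,
\begin{equation}\label{e:flock}
D(t)\leq D_\infty,\qquad \|V(t)-\bar v\|_{L^\infty}\leq A_0\,e^{-\lambda\psi(D_\infty)t}.
\end{equation}
On $\T^n$ the estimates \eqref{e:flock} hold with $D_\infty=\diam\T^n$, with no condition on the tail of $\psi$.
\end{theorem}

The mass may be distributed in any way. It may have atoms, contain vacuum, or consist of clusters at any distances from one another. We single out two cases.

(i) {\bf Agents}. Let $1\leq k\leq N/2$. Suppose that $N$ agents in $\R^n$ interact only when fewer than $k$ agents stand between them:
\begin{equation}\label{e:agents}
\dot x_i=v_i,\qquad \dot v_i=\frac1k\sum_{j:\ \#\{l\,:\,x_l\in\Omega(x_i,x_j)\}<k}(v_j-v_i).
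\end{equation}
Then \eqref{e:kernel} holds with $\psi\equiv N/k$ and $g=g_{k/N}$. Hence, for all data and in every dimension,
\[
\max_i|v_i(t)-\bar v|\leq A_0\exp\Big(-\frac{k^2}{3N^2}\,t\Big),\qquad D(t)\leq D_0+\frac{6N^2}{k^2}A_0 .
\]

(ii) {\bf Hydrodynamics}. In \eqref{e:ST}, replace the metric cut-off $h(|x-y|)$ by a topological one, which equals $1$ when $\rho(\Omega(x,y))\leq\e\leq\frac12$. Then all smooth non-vacuous solutions of \eqref{e:euler} on $\T^n$ align at the exponential rate $\frac13\e^2(\diam\T^n)^{-\alpha}$. No quantitative lower bound on the density is needed.

\begin{remark}[{\bf In what sense is the range short?}]
Let $\Omega$ be the ball or the lens. In a region where $\rho\geq\rho_-$, the kernel $g_\e(\rho(\Omega))$ vanishes beyond a distance of order $(\e/\rho_-)^{1/n}$. The range grows only where the crowd is thin. We stress that the topological cut-off \emph{replaces} the metric one. Theorem~\ref{t:flock} does not apply to \eqref{e:ST} with compactly supported $h$. In the open space no such theorem can hold for a kernel of finite metric range.
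\end{remark}

\subsection{A comparison principle: the single file}
Consider a flock that moves along a line and whose members never overtake one another. Label the agents by the mass $s\in(0,1)$ ahead of them. If $\phi=g(\rho(\Omega))$, then, as in \cite{LP}, the velocity solves the linear equation
\begin{equation}\label{e:file}
\partial_\tau w(\tau,s)=\int_0^1g(|s-s'|)\big(w(\tau,s')-w(\tau,s)\big)\dd s' .
\end{equation}
Our second result says that no flock, in any dimension, aligns more slowly.

\begin{theorem}[{\bf The single file is the slowest flock}]\label{t:compare}
Assume \eqref{e:lune}, \eqref{e:kernel}. Let $(X,V)$ solve \eqref{e:main}, let $e$ be a unit vector, and put $\tau(t)=\int_0^t\psi(D(t'))\dd t'$. Let $w$ be the solution of \eqref{e:file} whose initial value is the non-increasing rearrangement of $V(0)\cdot e$. Then
\begin{equation}\label{e:compare}
\int_\cA\Phi\big(V(t,a)\cdot e\big)\dd\mu(a)\leq\int_0^1\Phi\big(w(\tau(t),s)\big)\dd s
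\end{equation}
for all $t\geq0$ and all convex $\Phi:\R\to\R$.

The bound is attained. Let $\X=\R^n$, $\psi\equiv1$ and $\phi=g(\rho(\Omega))$, and let $\Omega(x,y)$ contain the open segment $(x,y)$. Then for every bounded non-increasing $w(0)$ there is a solution of \eqref{e:main} for which \eqref{e:compare} is an equality for all $t$ and $\Phi$.
\end{theorem}

The static counterpart is a rearrangement inequality. It gives a spectral gap that does not depend on the density at all.

\begin{theorem}[{\bf A universal spectral gap}]\label{t:gap}
Assume \eqref{e:lune}, and let $\rho$ be any Borel probability measure on $\X$. Let $u\in L^2(\rho)$ have non-increasing rearrangement $u^*$, and let $\Psi:[0,\infty)\to[0,\infty)$ be convex with $\Psi(0)=0$. Then
\begin{multline}\label{e:GR}
\iint\Psi\big(|u(x)-u(y)|\big)\,g\big(\rho(\Omega(x,y))\big)\dd\rho(x)\dd\rho(y)\\
\geq\int_0^1\!\!\int_0^1\Psi\big(|u^*(s)-u^*(s')|\big)\,g(|s-s'|)\dd s\dd s' .
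\end{multline}
Moreover,
\begin{equation}\label{e:gap}
\frac12\iint|u(x)-u(y)|^2g\big(\rho(\Omega(x,y))\big)\dd\rho(x)\dd\rho(y)\geq\lambda\int\Big|u-\int u\dd\rho\Big|^2\dd\rho .
\end{equation}
\end{theorem}

If $g$ vanishes on $[\frac12,1]$, then $\lambda$ cannot be replaced by a number larger than $3\lambda$, either in \eqref{e:gap} or in the rate \eqref{e:flock}; see Remark~\ref{r:sharp}.

For Lebesgue measure on $[0,1]$, \eqref{e:GR} is due to Garsia and Rodemich \cite{GR}. Estimates of the form \eqref{e:compare} go back to Talenti \cite{Tal}; see \cite{FPV} for nonlocal equations. Such results rest on the isoperimetry of a fixed background measure, whereas here the measure is arbitrary and evolves with the solution. What takes the place of isoperimetry is Theorem~\ref{t:cut}: any two parts of any flock are coupled at least as strongly as two end segments of the single file with the same masses. Its qualitative ancestor is the connectedness of the relative neighborhood graph of a finite set \cite{Tou}. That fact alone gives only a rate which degenerates as $N\to\infty$.

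\subsection{Global well-posedness}
For bounded kernels, global solutions exist at the agent-based level (Remark~\ref{r:filippov}). They also exist at the kinetic level, so that Theorem~\ref{t:flock} is not conditional on regularity. Let $\Omega_0$ be a non-empty open convex subset of the unit ball, invariant under all isometries that preserve the pair $\{\pm e_1\}$. Set $\Omega(x,x)=\emptyset$ and
\begin{equation}\label{e:shape}
\Omega(x,y)=\frac{x+y}2+\frac{|x-y|}2\,O\,\Omega_0,\qquad O\text{ orthogonal},\quad Oe_1=\frac{y-x}{|y-x|}.
\end{equation}
This includes the ball and the lens, and it satisfies \eqref{e:lune}.

\begin{theorem}[{\bf Global well-posedness in any dimension}]\label{t:gwp}
Let $\X=\R^n$, let $\Omega$ be given by \eqref{e:shape}, and let equality hold in \eqref{e:kernel}, with $\psi$ and $g$ Lipschitz. Every bounded, compactly supported probability density $f_0$ gives rise to a unique global solution $f$ of \eqref{e:kin}, and $f$ is bounded on bounded time intervals. Let $\tilde f$ be the phase-space distribution of any other solution, kinetic or agent-based, with $W_\infty(f_0,\tilde f_0)\leq1$. Then
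\begin{equation}\label{e:stab}
W_\infty(f_t,\tilde f_t)\leq C_T\,W_\infty(f_0,\tilde f_0),\qquad 0\leq t\leq T,
\end{equation}
with $C_T$ independent of $\tilde f$. If $\int^\infty\psi=\infty$, then $f$ flocks according to \eqref{e:flock}.
\end{theorem}

In Section~\ref{s:further} we extend flocking to non-symmetric kernels, including the Motsch--Tadmor normalization. The global regularity of the hydrodynamic system \eqref{e:euler} for $n>1$, left open in \cite{ST}, is not addressed here.

\subsection{Notation}
On $\T^n$, $|x-y|$ is the geodesic distance. The function $u^*$ on $(0,1)$ is the non-increasing function with the same distribution as $u$. The symbol $\osc u$ denotes the essential oscillation, so that $A=\sup_{|e|=1}\osc (V\cdot e)$. The distance $W_\infty$ is the $\infty$-Wasserstein distance for the norm $|x|+|v|$. In double integrals over sets of labels we omit $\mathrm d\mu(a)\,\mathrm d\mu(b)$.

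\section{Connectivity of topological diffusion}

\subsection{The class of solutions}\label{s:solutions}
In the dynamical statements $(\cA,\mu)$ is a standard probability space without atoms. This is no restriction, since $\cA$ can be replaced by $\cA\times[0,1]$.

\begin{definition}\label{d:sol}
Let $u:[0,\infty)\to L^1(\mu)$ be the indefinite integral of a function $\dot u\in L^1_{\rm loc}([0,\infty);L^1(\mu))$. We say that $u$ \emph{aligns with weights $K$} if, for a.e.\ $t$, the function $K(t,\cdot,\cdot)\geq0$ is measurable and symmetric, and
\begin{equation}\label{e:scalar}
\dot u(t,a)=\lim_{j\to\infty}\int\one_{E_j}(a,b)K(t,a,b)\big(u(t,b)-u(t,a)\big)\dd\mu(b)\quad\text{in }L^1(\mu).
\end{equation}
Here $E_j=E_j(t)$ is an increasing sequence of symmetric subsets of $\cA\times\cA$, with measures tending to $1$, on each of which $K(t)$ is bounded. A \emph{solution} of \eqref{e:main} is a pair $(X,V)$ such that $X(t)=X(0)+\int_0^tV$ and the components of $V$ align with weights $K=\phi(X(a),X(b))$.
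\end{definition}

For bounded kernels \eqref{e:scalar} is an ordinary integral. The definition covers the three levels of description.

(i) For $N$ agents of masses $m_i$, take $\cA=[0,1]$ divided into intervals of lengths $m_i$.

(ii) By a solution of \eqref{e:kin}, for a bounded Borel kernel, we mean a narrowly continuous family of probability measures with locally bounded second moments in $v$ which solves the equation in distributions. The superposition principle \cite[Theorem 8.2.1]{AGS} represents such a family as the time marginals of a probability measure on integral curves of the field $(v,F)$. We take the curves as labels, as is done in \cite{Sh}.

(iii) For a smooth solution of \eqref{e:euler}, take $\mu=\rho_0$, let $X$ be the flow of $\mathbf u$, and let $V=\mathbf u\circ X$. For singular kernels take $E_j=\{|X(a)-X(b)|>1/j\}$. Then \eqref{e:scalar} is the usual principal value. For the singularity in \eqref{e:ST} and smooth non-vacuous solutions, its convergence is shown in \cite[Appendix A]{ST}.

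\subsection{Row and column ranks}
In the rest of this section $\mu$ may have atoms. There is a well-known competition problem: if one marks the $i$ smallest entries in each row of a matrix and the $j$ smallest in each column, then at least $ij$ entries are marked twice. We need a version for measures, in which ties are allowed.

\begin{lemma}\label{l:rank}
Let $P,Q\subset\cA$ have measures $p,q$, and let $\ell:P\times Q\to[0,\infty)$ be measurable. Define
\[
r(a,b)=\mu\{b'\in Q:\ell(a,b')<\ell(a,b)\},\qquad c(a,b)=\mu\{a'\in P:\ell(a',b)<\ell(a,b)\}.
\]
Then for all $s,s'\geq0$,
\[
(\mu\otimes\mu)\{(a,b)\in P\times Q:\ r\leq s,\ c\leq s'\}\geq\min\{s,q\}\min\{s',p\}.
\]
\end{lemma}

\begin{proof}
By monotonicity it suffices to consider $0<s<q$ and $0<s'<p$. Define the quantiles
\begin{align*}
\alpha(a)&=\min\big\{\theta:\mu\{b\in Q:\ell(a,b)\leq\theta\}\geq s\big\},\\
\beta(b)&=\min\big\{\theta:\mu\{a\in P:\ell(a,b)\leq\theta\}\geq s'\big\}.
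\end{align*}
They are finite and measurable. If $\ell(a,b)\leq\alpha(a)$, then $r(a,b)\leq\mu\{b':\ell(a,b')<\alpha(a)\}\leq s$. Likewise, $\ell(a,b)\leq\beta(b)$ implies $c(a,b)\leq s'$. So it is enough to show that
\[
S=\big\{(a,b):\ell(a,b)\leq\min\{\alpha(a),\beta(b)\}\big\}
\]
has measure at least $ss'$.

Let $\theta$ be the least number for which $\mu\{\alpha\leq\theta\}\geq s'$ or $\mu\{\beta\leq\theta\}\geq s$. The statement is symmetric in rows and columns, so we may assume that the first inequality holds. The sets $P'=\{\alpha\leq\theta\}\subset P$ and $Q'=\{\beta<\theta\}\subset Q$ then have measures $p'\geq s'$ and $q'\leq s$. Consider the following two disjoint subsets of $S$:
\[
S_1=\{a\in P',\ \ell(a,b)\leq\alpha(a)\leq\beta(b)\},\qquad S_2=\{b\in Q',\ \ell(a,b)\leq\beta(b)<\alpha(a)\}.
\]
If $a\in P'$ and $\beta(b)<\alpha(a)$, then $b\in Q'$. Hence the section of $S_1$ at $a\in P'$ has measure at least $s-\mu\{b\in Q':\beta(b)<\alpha(a)\}$. If $b\in Q'$ and $\alpha(a)\leq\beta(b)$, then $a\in P'$. Hence the section of $S_2$ at $b\in Q'$ has measure at least $s'-\mu\{a\in P':\alpha(a)\leq\beta(b)\}$. The sets $\{\beta<\alpha\}$ and $\{\alpha\leq\beta\}$ partition $P'\times Q'$. Integrating and adding, we obtain
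\[
(\mu\otimes\mu)(S)\geq sp'+s'q'-p'q'=ss'+(p'-s')(s-q')\geq ss'.\qedhere
\]
\end{proof}

\subsection{The cut inequality}
For $p,q\geq0$ with $p+q\leq1$, the coupling between the two ends of the single file is
\begin{equation}\label{e:Gamma}
\Gamma(p,q)=\int_0^p\!\!\int_{1-q}^1g(s'-s)\dd s'\dd s=\int_0^p\!\!\int_0^qg(1-p-q+y+y')\dd y\dd y'.
\end{equation}

\begin{definition}
A measurable function $K\geq0$ on $\cA\times\cA$ is \emph{$\kappa$-connected} if
\begin{equation}\label{e:conn}
\iint_{P\times Q}K(a,b)\geq\kappa\,\Gamma\big(\mu(P),\mu(Q)\big)\qquad\text{for all disjoint measurable }P,Q\subset\cA .
\end{equation}
\end{definition}

\begin{theorem}[{\bf Every flock is connected}]\label{t:cut}
Assume \eqref{e:lune}. Let $X:\cA\to\X$ be any measurable map and let $\rho=X_\#\mu$. Then $g\big(\rho(\Omega(X(a),X(b)))\big)$ is $1$-connected.
\end{theorem}

\begin{proof}
Let $P,Q$ be disjoint, with measures $p,q$, and put $\delta=1-p-q$. We use Lemma~\ref{l:rank} with $\ell(a,b)=|X(a)-X(b)|$.

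\step{1}{The mass between two agents is controlled by their ranks}
Fix $a\in P$ and $b\in Q$, and let $a'$ be a label with $X(a')\in\Omega(X(a),X(b))$. By \eqref{e:lune}, $X(a')$ is strictly closer to both $X(a)$ and $X(b)$ than they are to each other. So $a'$ is counted in $c(a,b)$ if $a'\in P$, and in $r(a,b)$ if $a'\in Q$. The remaining labels have mass $\delta$. Therefore
\begin{equation}\label{e:depth}
\rho\big(\Omega(X(a),X(b))\big)\leq\delta+r(a,b)+c(a,b)\leq1 .
\end{equation}

\step{2}{Convexity}
For $k,y,y'\geq0$ we have
\[
(k-y-y')_+=\int_0^k\one_{y\leq s}\,\one_{y'\leq k-s}\dd s .
\]
Using this identity, then Lemma~\ref{l:rank}, and then the identity again, we find
\[
\iint_{P\times Q}(k-r-c)_+\geq\int_0^k\min\{s,q\}\min\{k-s,p\}\dd s=\int_0^p\!\!\int_0^q(k-y-y')_+\dd y\dd y'.
\]
The function $z\mapsto g(\delta+z)$ is continuous, convex and non-increasing on $[0,p+q]$. Its piecewise linear interpolants are non-negative combinations of the constant $1$ and of the functions $(k-z)_+$, and they converge uniformly. It follows that
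\[
\iint_{P\times Q}g(\delta+r+c)\geq\int_0^p\!\!\int_0^qg(\delta+y+y')\dd y\dd y'=\Gamma(p,q).
\]
Since $g$ is non-increasing, \eqref{e:depth} finishes the proof.
\end{proof}

Thus, under \eqref{e:lune} and \eqref{e:kernel}, the weights of any solution are $\psi(D(t))$-connected at time $t$. Together with symmetry, this is the only property of the kernel used in the proofs of \eqref{e:flock} and \eqref{e:compare}.

\begin{remark}[{\bf Existence for finitely many agents}]\label{r:filippov}
The weights in \eqref{e:agents}, and in any topological agent-based system, jump when an agent enters a region $\Omega(x_i,x_j)$. For bounded kernels one treats this in the usual way \cite{Fil}. At a configuration $\mathbf x=(x_1,\dots,x_N)$, the matrix of weights is allowed to be any element of
\[
\bigcap_{\eta>0}\overline{\rm conv}\,\big\{(\phi(x'_i,x'_j))_{i,j}:\ |\mathbf x'-\mathbf x|<\eta\big\},
\]
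where $\phi$ is computed from the configuration $\mathbf x'$. The resulting differential inclusion is upper semicontinuous, with compact convex values and linear growth. It therefore has global solutions for all data, and these include the Filippov solutions. The conditions \eqref{e:conn} are linear in $K$, and $\psi(D)$ is continuous in $\mathbf x$. So all the allowed matrices are symmetric and $\psi(D)$-connected, and \eqref{e:flock} and \eqref{e:compare} hold for every such solution.
\end{remark}

\section{All solutions must flock}

\subsection{Comparison of partial sums}
For $u\in L^1(\mu)$ and $0\leq\sigma\leq1$ we have
\[
\int_0^\sigma u^*(s)\dd s=\max_{\mu(P)=\sigma}\int_Pu\dd\mu .
\]
Since $\mu$ has no atoms, the maximum is attained on a \emph{top set}, that is, a set $P$ with $u(a)\geq u(b)$ for a.e.\ $(a,b)\in P\times P^c$. Sums of sorted components are a familiar tool in consensus problems \cite{HeTs}. We compare their evolution with the flux of momentum across the point $\sigma$ of the single file,
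\[
\cT[z](\sigma)=\int_0^\sigma\!\!\int_\sigma^1g(s'-s)\big(z(s)-z(s')\big)\dd s'\dd s,\qquad z\in L^1(0,1).
\]

\begin{lemma}\label{l:flux}
If $K$ is $\kappa$-connected and $P$ is a top set of $u$ with $\mu(P)=\sigma$, then
\[
\iint_{P\times P^c}K(a,b)\big(u(a)-u(b)\big)\geq\kappa\,\cT[u^*](\sigma).
\]
\end{lemma}

\begin{proof}
On $P\times P^c$ we have $u(a)-u(b)=\int_\R\one_{u(a)>h}\one_{u(b)\leq h}\dd h$. Let $\theta(h)=\mu\{u>h\}$. Up to null sets, one of $P$ and $\{u>h\}$ contains the other. So $P\cap\{u>h\}$ and $P^c\cap\{u\leq h\}$ have measures $\min\{\sigma,\theta(h)\}$ and $1-\max\{\sigma,\theta(h)\}$. By \eqref{e:conn}, the left side is at least
\[
\kappa\int_\R\Gamma\big(\min\{\sigma,\theta(h)\},\,1-\max\{\sigma,\theta(h)\}\big)\dd h .
\]
The same decomposition of $u^*(s)-u^*(s')$, for $s<\sigma<s'$, shows that this integral equals $\cT[u^*](\sigma)$.
\end{proof}

\begin{lemma}\label{l:max}
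Let $y\in L^1(0,1)$ and $Y(s)=\int_0^sy$. If $Y$ attains its maximum over $[0,1]$ at $\sigma$, then $\cT[y](\sigma)\geq0$.
\end{lemma}

\begin{proof}
Fix $s'>\sigma$. The function $s\mapsto g(s'-s)$ is non-negative and non-decreasing on $(0,\sigma)$, so it is a superposition of indicators of intervals $(s_0,\sigma)$. The integral of $y$ over such an interval is $Y(\sigma)-Y(s_0)\geq0$. Hence $\int_0^\sigma g(s'-s)y(s)\dd s\geq0$.

Now fix $s<\sigma$. The function $s'\mapsto g(s'-s)$ is a superposition of indicators of intervals $(\sigma,s_1)$, and $Y(s_1)-Y(\sigma)\leq0$. Hence $\int_\sigma^1g(s'-s)y(s')\dd s'\leq0$. Integrate the first inequality in $s'$ and the second in $s$, and subtract.
\end{proof}

\begin{proposition}\label{p:compare}
Let $u$ align with weights $K$, and let $K(t)$ be $\kappa(t)$-connected for a.e.\ $t$, where $\kappa\geq0$ is continuous. Put $\tau(t)=\int_0^t\kappa$ and $U(t,\sigma)=\int_0^\sigma u^*(t,s)\dd s$. Let $z\in C^1([0,\infty);L^1(0,1))$, and suppose that $Z(\tau,\sigma)=\int_0^\sigma z(\tau,s)\dd s$ satisfies
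\begin{equation}\label{e:super}
\partial_\tau Z(\tau,\sigma)+\cT[z(\tau)](\sigma)\geq0,\qquad Z(0,\sigma)\geq U(0,\sigma),
\end{equation}
for all $\tau\geq0$ and $0\leq\sigma\leq1$. Then $U(t,\sigma)\leq Z(\tau(t),\sigma)$ for all $t$ and $\sigma$.
\end{proposition}

\begin{proof}
Let
\[
\zeta(t)=\max_{0\leq\sigma\leq1}\big[U(t,\sigma)-Z(\tau(t),\sigma)\big]=\max_{P\subset\cA}\Big[\int_Pu(t)\dd\mu-Z\big(\tau(t),\mu(P)\big)\Big].
\]
We have $|\zeta(t)-\zeta(t')|\leq\|u(t)-u(t')\|_{L^1}+\|z(\tau(t))-z(\tau(t'))\|_{L^1}$, so $\zeta$ is locally absolutely continuous. For a.e.\ $t>0$ the function $\zeta$ is differentiable, $u$ is differentiable in $L^1$, equation \eqref{e:scalar} holds, and $K(t)$ is $\kappa(t)$-connected. Fix such a time. Let $\sigma$ be a point where the maximum is attained, and let $P$ be a top set of $u(t)$ of measure $\sigma$.

The function $t'\mapsto\int_Pu(t')\dd\mu-Z(\tau(t'),\sigma)$ lies below $\zeta$ and touches it at $t$. Consequently
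\[
\zeta'(t)=\int_P\dot u(t)\dd\mu-\kappa(t)\,\partial_\tau Z(\tau(t),\sigma).
\]
Integrate \eqref{e:scalar} over $P$. For each $j$ the contribution of $P\times P$ vanishes by symmetry, and on $P\times P^c$ the integrand has a sign. Monotone convergence and Lemma~\ref{l:flux} give
\[
\int_P\dot u(t)\dd\mu=-\iint_{P\times P^c}K(t,a,b)\big(u(t,a)-u(t,b)\big)\leq-\kappa(t)\,\cT[u^*(t)](\sigma).
\]
By \eqref{e:super}, we conclude that
\[
\zeta'(t)\leq-\kappa(t)\,\cT\big[u^*(t)-z(\tau(t))\big](\sigma).
\]
The primitive of $u^*(t)-z(\tau(t))$ is maximal at $\sigma$, so $\zeta'(t)\leq0$ by Lemma~\ref{l:max}. Since $\zeta(0)\leq0$, the result follows.
\end{proof}

Any weights are $0$-connected. Taking $\kappa=0$ and $z=u^*(0)$ gives $U(t,\sigma)\leq U(0,\sigma)$. Dividing by $\sigma$ and letting $\sigma\to0$, we recover the maximum principle $\esssup u(t)\leq\esssup u(0)$. So for every solution of \eqref{e:main} we have $A(t)\leq A_0$, and $D$ is finite and Lipschitz. From now on we may therefore use Proposition~\ref{p:compare} with $\kappa(t)=\psi(D(t))$. Note also that $\int u\dd\mu$ is conserved, by the symmetry of $K$.

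\subsection{Flocking}

\begin{proof}[{\bf Proof of Theorem \ref{t:flock}}]
\step{1}{An explicit barrier}
Let $u$ be as in Proposition~\ref{p:compare}, with mean $\bar u$ and with $\omega=\osc u(0)<\infty$. We claim that
\begin{equation}\label{e:decay}
\esssup u(t)-\bar u\leq\omega\,e^{-\lambda\tau(t)} .
\end{equation}
Take
\[
z(\tau,s)=\bar u+\omega e^{-\lambda\tau}(1-2s),\qquad Z(\tau,\sigma)=\sigma\bar u+\omega e^{-\lambda\tau}\sigma(1-\sigma).
\]
If $P$ is a top set of $u(0)$ of measure $\sigma$, then
\[
U(0,\sigma)-\sigma\bar u=\iint_{P\times P^c}\big(u(0,a)-u(0,b)\big)\leq\omega\,\sigma(1-\sigma),
\]
which is the second condition in \eqref{e:super}. For the first, substitute $m=s'-s$:
\[
\cT[1-2s](\sigma)=2\int_0^1m\,g(m)\min\{m,1-m,\sigma,1-\sigma\}\dd m .
\]
For $m\leq\frac12$ the minimum is at least $2m\min\{\sigma,1-\sigma\}\geq2m\,\sigma(1-\sigma)$. In view of \eqref{e:lambda},
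\[
\cT[1-2s](\sigma)\geq\lambda\,\sigma(1-\sigma),
\]
and this is the first condition in \eqref{e:super}. Hence $U(t,\sigma)\leq Z(\tau(t),\sigma)$. Dividing by $\sigma$ and letting $\sigma\to0$ gives \eqref{e:decay}.

\step{2}{The diameter}
Apply \eqref{e:decay} to $u=V\cdot e$, for a countable dense set of unit vectors $e$. We obtain
\begin{equation}\label{e:Vdecay}
\|V(t)-\bar v\|_{L^\infty}\leq A_0e^{-\lambda\tau(t)},\qquad\tau'(t)=\psi(D(t)).
\end{equation}
On $\T^n$ we have $D\leq\diam\T^n$, and \eqref{e:flock} follows with that value of $D_\infty$. In general we argue as in \cite{HL}. By \eqref{e:Vdecay},
\[
D(t)\leq R(t):=D_0+2A_0\int_0^te^{-\lambda\tau(t')}\dd t' .
\]
Since $\psi(R(t))\leq\psi(D(t))=\tau'(t)$,
\[
\int_{D_0}^{R(t)}\psi=2A_0\int_0^t\psi(R(t'))e^{-\lambda\tau(t')}\dd t'\leq2A_0\int_0^t\tau'(t')e^{-\lambda\tau(t')}\dd t'\leq\frac{2A_0}\lambda .
\]
Thus $D(t)\leq R(t)\leq D_\infty$ and $\tau(t)\geq\psi(D_\infty)t$, which proves \eqref{e:flock}.
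\end{proof}

In particular, $X(t)-t\bar v$ converges uniformly and exponentially fast. So the distribution of mass approaches a traveling profile.

\subsection{The extremal flock and the spectral gap}
Write \eqref{e:file} as $\partial_\tau w=-Lw$. The operator $L$ is bounded on $L^1(0,1)$ and on $L^\infty(0,1)$, and it is bounded and self-adjoint on $L^2(0,1)$. Theorem~\ref{t:cut}, applied to Lebesgue measure on $(0,1)$ with $\Omega(s,s')$ the open interval, shows that $g(|s-s'|)$ is $1$-connected. Hence Proposition~\ref{p:compare} and \eqref{e:decay} apply to solutions of \eqref{e:file}, with $\kappa=1$.

\begin{proof}[{\bf Proof of Theorem \ref{t:compare}}]
Integrating \eqref{e:file} over $(0,\sigma)$ shows that $z=w$ satisfies \eqref{e:super} with equality. Hence, for $u=V\cdot e$,
\[
\int_0^\sigma u^*(t,s)\dd s\leq\int_0^\sigma w(\tau(t),s)\dd s\leq\int_0^\sigma w^*(\tau(t),s)\dd s ,
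\]
with equality throughout at $\sigma=1$. By the Hardy--Littlewood--P\'olya theorem on majorization \cite{HLP}, these relations between the bounded non-increasing functions $u^*$ and $w^*$ imply $\int\Phi(u^*)\leq\int\Phi(w^*)$ for every convex $\Phi$. This is \eqref{e:compare}.

For the second statement, let $w(0)$ be bounded and non-increasing. Proposition~\ref{p:compare} with $u=z=w$ gives $\int_0^\sigma w^*\leq\int_0^\sigma w$ for all $\sigma$. The reverse inequality always holds, so $w(t)=w^*(t)$ is non-increasing in $s$ for all $t$. On $\cA=(0,1)$ define
\[
X(t,s)=\Big(-s+\int_0^tw(t',s)\dd t'\Big)e,\qquad V(t,s)=w(t,s)\,e .
\]
The function $X(t,s)\cdot e$ is strictly decreasing in $s$. The region $\Omega(X(t,s),X(t,s'))$ meets the line $\R e$ exactly in the open segment between the two points, so its mass is $|s-s'|$. Therefore $(X,V)$ solves \eqref{e:main}, and $V\cdot e=w$.
\end{proof}

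\begin{proof}[{\bf Proof of Theorem \ref{t:gap}}]
There is a non-negative measure $\nu$ on $[0,\infty)$ with $\Psi(z)=\int(z-k)_+\dd\nu(k)$ for $z\geq0$. By symmetry in $x$ and $y$, it suffices to prove \eqref{e:GR} with $\Psi(|u(x)-u(y)|)$ replaced by
\[
\big(u(x)-u(y)-k\big)_+=\int_\R\one_{u(x)>h+k}\,\one_{u(y)\leq h}\dd h,\qquad k\geq0,
\]
and likewise for $u^*$. Apply Theorem~\ref{t:cut}, with $\mu=\rho$ and $X$ the identity, to the disjoint sets $P=\{u>h+k\}$ and $Q=\{u\leq h\}$. The corresponding sets for $u^*$ are the intervals $(0,\rho(P))$ and $(1-\rho(Q),1)$, and their coupling is exactly $\Gamma(\rho(P),\rho(Q))$. Integration in $h$ proves \eqref{e:GR}.

By \eqref{e:GR} with $\Psi(z)=z^2$, the left side of \eqref{e:gap} is at least $\langle Lu^*,u^*\rangle$. If $w_0$ is bounded and has mean zero, then \eqref{e:decay}, applied to $\pm e^{-\tau L}w_0$, gives $\|e^{-\tau L}w_0\|_{L^2}\leq e^{-\lambda\tau}\osc w_0$. So the spectral measure of $w_0$ has no mass below $\lambda$. By density, $L\geq\lambda$ on all mean-zero functions in $L^2(0,1)$, and \eqref{e:gap} follows.
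\end{proof}

\begin{remark}[{\bf The rate is optimal}]\label{r:sharp}
Let $g$ vanish on $[\frac12,1]$, and take $w_0=\frac12-s$. Then
\[
\frac{\langle Lw_0,w_0\rangle}{\|w_0\|_{L^2}^2}=12\int_0^1m^2(1-m)g(m)\dd m\leq3\lambda .
\]
Jensen's inequality for the spectral measure gives $\|e^{-tL}w_0\|_{L^2}\geq e^{-3\lambda t}\|w_0\|_{L^2}$. So the single file with this initial velocity aligns no faster than $e^{-3\lambda t}$, and the constant in \eqref{e:gap} cannot exceed $3\lambda$.
\end{remark}

\section{Global well-posedness in any dimension}

The kernel is not a continuous function of $\rho$ at a general measure. It is, however, Lipschitz at measures with bounded density. The same feature was used for nearest-neighbor kernels in \cite{BCR}. In this section $B_R$ is the closed ball of radius $R$ about the origin.

\begin{lemma}\label{l:lip}
Assume \eqref{e:shape}. Let $X,\tilde X:\cA\to B_R$ satisfy $|X-\tilde X|\leq\eta$ a.e. Put $\rho=X_\#\mu$ and $\tilde\rho=\tilde X_\#\mu$, and suppose that $\rho$ has a density bounded by $M$. If $x,y,\tilde x,\tilde y\in B_R$ and $|x-\tilde x|,|y-\tilde y|\leq\eta$, then
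\[
\big|\rho(\Omega(x,y))-\tilde\rho(\Omega(\tilde x,\tilde y))\big|\leq C(n,R)\,M\eta .
\]
\end{lemma}

\begin{proof}
We may assume $\eta\leq2R$. Write $\Omega=\Omega(x,y)$, $\tilde\Omega=\Omega(\tilde x,\tilde y)$, $\xi=\frac12(y-x)$ and $\tilde\xi=\frac12(\tilde y-\tilde x)$. In \eqref{e:shape} choose $\tilde O$ to be $O$ followed by the plane rotation that takes the direction of $\xi$ to that of $\tilde\xi$ (a sign, if $n=1$). Then $\big\||\xi|O-|\tilde\xi|\tilde O\big\|\leq|\xi-\tilde\xi|\leq\eta$. So the Hausdorff distance between $\Omega$ and $\tilde\Omega$ is at most $2\eta$. Here a degenerate region $\Omega(x,x)$ is regarded as the point $x$.

If $\tilde X(a)\in\tilde\Omega$, then $X(a)$ is within $3\eta$ of $\Omega$. Conversely, suppose that $X(a)\in\Omega$ is at distance greater than $3\eta$ from $\partial\Omega$. Then $\Omega$ contains a ball about $\tilde X(a)$ of radius greater than $2\eta$. This forces $\tilde X(a)\in\tilde\Omega$, since otherwise a separating hyperplane would give a point of $\Omega$ at distance greater than $2\eta$ from the convex set $\tilde\Omega$.

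Thus a label counted in only one of the two masses has $X(a)$ within $3\eta$ of $\partial\Omega$. As $\Omega\subset B_{2R}$ is convex, that neighborhood has volume at most $C(n,R)\eta$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:gwp}}]
\step{1}{Existence}
Let $\supp f_0\subset B_{R_0}\times B_{R_0}$, and take $\cA=\supp f_0$ and $\mu=f_0$. Fix $T>0$, and put $R=R_0(1+T)$ and $\bar\phi=\psi(0)g(0)$. Let $\mathcal S$ be the set of continuous maps $(X,V):[0,T]\times\cA\to B_R\times B_{R_0}$ such that $(X(t),V(t))_\#\mu$ has a density bounded by $e^{n\bar\phi t}\|f_0\|_{L^\infty}$. This set is non-empty and closed under uniform convergence. For its elements, $\rho_t$ has a density bounded by $M=|B_{R_0}|e^{n\bar\phi T}\|f_0\|_{L^\infty}$.

Given $(X,V)\in\mathcal S$, compute $\phi$ from $\rho_t=X(t)_\#\mu$ and define
\[
F(t,x,v)=\int\phi\big(x,X(t,b)\big)\big(V(t,b)-v\big)\dd\mu(b)=J(t,x)-d(t,x)\,v .
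\]
Here $0\leq d\leq\bar\phi$ and $|J|\leq R_0d$. By Lemma~\ref{l:lip}, $F$ is continuous in $t$ and Lipschitz in $(x,v)$ on bounded sets, uniformly over $\mathcal S$. Let $(X^\sharp,V^\sharp)$ be the flow of the field $(v,F)$. The bound on $J$ gives $|V^\sharp|\leq R_0$, and so $|X^\sharp|\leq R$. The divergence of the field is $-nd\geq-n\bar\phi$. Hence $(X^\sharp,V^\sharp)\in\mathcal S$.

Consider two elements of $\mathcal S$, and let $\eta(t)=\sup_a(|X-\tilde X|+|V-\tilde V|)$. Lemma~\ref{l:lip} gives $|F-\tilde F|\leq C\eta(t)$ on $B_R\times B_{R_0}$. So the distance between their images obeys
\[
\eta^\sharp(t)\leq C\int_0^t\big(\eta^\sharp(t')+\eta(t')\big)\dd t'.
\]
The map $(X,V)\mapsto(X^\sharp,V^\sharp)$ is therefore a contraction for the metric $\sup_te^{-C't}\eta(t)$, if $C'$ is large. Its fixed point solves \eqref{e:main}, and $f_t=(X(t),V(t))_\#\mu$ is a bounded solution of \eqref{e:kin} on $[0,T]$.

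\step{2}{Stability and uniqueness}
Let $(\tilde X,\tilde V)$ be another solution, with $\eta_0=W_\infty(f_0,\tilde f_0)\leq1$. Using an optimal coupling of the initial data, we may define both solutions on one space of labels, so that $\eta(0)\leq\eta_0$ for $\eta(t)=\esssup_a(|X-\tilde X|+|V-\tilde V|)$. By the maximum principle, both solutions remain in a ball that depends only on $R_0$ and $T$.

Lemma~\ref{l:lip} requires a bounded density for only one of the two flocks. So their weights satisfy $|K-\tilde K|\leq C\eta(t)$ a.e. This bound survives limits and convex combinations, and hence holds also for the weights of Remark~\ref{r:filippov}. Subtracting the two equations, we obtain $\eta(t)\leq\eta_0+C\int_0^t\eta$, which gives \eqref{e:stab}. The case $\eta_0=0$ is uniqueness. Since $T$ is arbitrary, the solution is global, and Theorem~\ref{t:flock} applies to it.
\end{proof}

\begin{remark}[{\bf The large-crowd limit}]
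By \eqref{e:stab}, the agent-based dynamics converges to the kinetic dynamics whenever the initial data converge in $W_\infty$. If $\int^\infty\psi=\infty$, the convergence is uniform on $[0,\infty)$ once each flock is viewed from the frame moving with its mean velocity. Indeed, by \eqref{e:flock}, after time $T$ each of these flocks stays within $Ce^{-cT}$ of its state at time $T$, with constants independent of the number of agents.
\end{remark}

\section{Further extensions and discussion}\label{s:further}

The symmetry of the weights is what makes the comparison with the single file possible. It is not needed for flocking itself, since Theorem~\ref{t:cut} can also be used to show that influence spreads through the whole crowd in a bounded time.

\begin{theorem}[{\bf Non-symmetric communication}]\label{t:nonsym}
Assume \eqref{e:lune}. Let $V$ be bounded on bounded time intervals, and suppose that for a.e.\ label $a$,
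\[
\dot X=V,\qquad\dot V(t,a)=\int K(t,a,b)\big(V(t,b)-V(t,a)\big)\dd\mu(b).
\]
Here $K$ is measurable, not necessarily symmetric, and for some $0<\e\leq1$ and $\Lambda<\infty$,
\[
K(t,a,b)\geq g_\e\big(\rho_t(\Omega(X(t,a),X(t,b)))\big),\qquad\int K(t,a,b)\dd\mu(b)\leq\Lambda .
\]
Put $T=\lceil2/\e\rceil$ and $\gamma=\frac12\big(\e^2e^{-\Lambda}/128\big)^T$. Then
\[
A(t)\leq A_0(1-\gamma)^{\lfloor t/T\rfloor},\qquad D(t)\leq D_0+A_0T/\gamma .
\]
\end{theorem}

The hypotheses hold with $\Lambda=1$ for the Motsch--Tadmor normalization \cite{MT} of the kernel $g_\e(\rho(\Omega))$, because the normalizing integral is at most $1$.

\begin{proof}
Fix a unit vector $e$. Unless $V(0)\cdot e$ is constant, apply an affine map to $V\cdot e$ so that the resulting function $u$ has essential infimum $0$ and essential supremum $1$ at $t=0$. The function $Y=e^{\Lambda t}u$ solves
\[
\dot Y(a)=\int K(t,a,b)Y(b)\dd\mu(b)+\Big(\Lambda-\int K(t,a,b)\dd\mu(b)\Big)Y(a).
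\]
This linear equation in $L^\infty$ has non-negative coefficients. By Picard iteration and uniqueness, $Y$ is non-negative and non-decreasing in time. The same applies to $1-u$, so $0\leq u\leq1$. Replacing $u$ by $1-u$ if necessary, we may assume that $P_0=\{u(0)\geq\frac12\}$ has measure at least $\frac12$.

Let $c=\e^2/128$. Define inductively
\[
h_j(a)=\int_j^{j+1}\!\!\int_{P_j}K(t,a,b)\dd\mu(b)\dd t,\qquad P_{j+1}=P_j\cup\{h_j\geq c\}.
\]
If $Y(j)\geq\theta$ on $P_j$, then $Y(j+1)\geq\theta h_j$ everywhere. By induction, $Y(j)\geq\frac12c^j$ on $P_j$.

We claim that either $\mu(P_{j+1}\setminus P_j)>\e/4$ or $\mu(P_{j+1})=1$. Suppose that the first alternative fails. Let $Q=\cA\setminus P_{j+1}$ and $q=\mu(Q)$. We apply Theorem~\ref{t:cut} with $g=g_\e$ to the sets $Q$ and $P_j$, at each time in $[j,j+1]$. The mass outside these two sets is at most $\e/4$. Restricting \eqref{e:Gamma} to $y,y'\leq\e/4$, where the integrand is at least $\frac14$, we obtain
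\[
cq\geq\int_Qh_j\dd\mu\geq\frac14\cdot\frac\e4\cdot\min\Big\{q,\frac\e4\Big\}\geq2cq .
\]
Hence $q=0$, and the claim is proved.

Since $\mu(P_0)\geq\frac12$, the first alternative cannot occur $T$ times. So $\mu(P_T)=1$ and $\gamma\leq u(T)\leq1$. Thus the oscillation of every component of $V$ is non-increasing and contracts by the factor $1-\gamma$ over each time interval of length $T$. This gives the bound on $A$, and integration in time gives the bound on $D$.
\end{proof}

\begin{remark}[{\bf The role of the region of communication}]
Condition \eqref{e:lune} is the only geometric input. Theorems~\ref{t:gap} and~\ref{t:cut} hold, with the same proofs, in any separable metric space. By monotone convergence they extend to convex $g$ that are unbounded at $0$. For instance, with $g(m)=m^{-1-\beta}$, inequality \eqref{e:GR} transfers the fractional Sobolev inequalities of the interval to an arbitrary measure.

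Some condition like \eqref{e:lune} is necessary. Suppose that $\Omega(x,y)$ contains balls of radius $\delta|x-y|$ about $x$ and $y$, as it does for mutual nearest-neighbor rules, and let $\phi=g_\e(\rho(\Omega))$ with $\e<\frac12$. Two rigid groups of mass $\frac12$ that are far apart and recede from each other then never interact. What guarantees cohesion is that an agent counts only those who stand \emph{between} it and its partner.
\end{remark}

\begin{remark}[{\bf What remains open}]
We do not know whether the density bound of \cite{ST} can be removed for the kernel \eqref{e:ST}, with its metric cut-off, on $\T^n$ for $n>1$. At the hydrodynamic level Theorem~\ref{t:flock} applies for as long as a smooth solution exists, and it says nothing about the formation of singularities.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

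\bibitem{Bal} M.~Ballerini et al., \emph{Interaction ruling animal collective behavior depends on topological rather than metric distance: evidence from a field study}, Proc. Natl. Acad. Sci. USA 105 (2008), 1232--1237.

\bibitem{BCR} D.~Benedetto, E.~Caglioti and S.~Rossi, \emph{Mean-field limit for particle systems with topological interactions}, arXiv:2110.08099.

\bibitem{CFRT} J.~A.~Carrillo, M.~Fornasier, J.~Rosado and G.~Toscani, \emph{Asymptotic flocking dynamics for the kinetic Cucker--Smale model}, SIAM J. Math. Anal. 42 (2010), 218--236.

\bibitem{CD} F.~Cucker and J.-G.~Dong, \emph{On flocks influenced by closest neighbors}, Math. Models Methods Appl. Sci. 26 (2016), 2685--2708.

\bibitem{CS} F.~Cucker and S.~Smale, \emph{Emergent behavior in flocks}, IEEE Trans. Automat. Control 52 (2007), 852--862.

\bibitem{DS} H.~Dietert and R.~Shvydkoy, \emph{On Cucker--Smale dynamical systems with degenerate communication}, arXiv:1903.00094.

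\bibitem{FPV} V.~Ferone, G.~Piscitelli and B.~Volzone, \emph{Symmetrization results for general nonlocal linear elliptic and parabolic problems}, arXiv:2311.00632.

\bibitem{Fil} A.~F.~Filippov, \emph{Differential equations with discontinuous righthand sides}, Kluwer, 1988.

\bibitem{GR} A.~M.~Garsia and E.~Rodemich, \emph{Monotonicity of certain functionals under rearrangement}, Ann. Inst. Fourier 24 (1974), 67--116.

\bibitem{HL} S.-Y.~Ha and J.-G.~Liu, \emph{A simple proof of the Cucker--Smale flocking dynamics and mean-field limit}, Commun. Math. Sci. 7 (2009), 297--325.

\bibitem{HT} S.-Y.~Ha and E.~Tadmor, \emph{From particle to kinetic and hydrodynamic descriptions of flocking}, Kinet. Relat. Models 1 (2008), 415--435.

\bibitem{HLP} G.~H.~Hardy, J.~E.~Littlewood and G.~P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{Has} J.~Haskovec, \emph{Flocking dynamics and mean-field limit in the Cucker--Smale-type model with topological interactions}, Physica D 261 (2013), 42--51.

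\bibitem{HeTs} J.~M.~Hendrickx and J.~N.~Tsitsiklis, \emph{Convergence of type-symmetric and cut-balanced consensus seeking systems}, IEEE Trans. Automat. Control 58 (2013), 214--218.

\bibitem{LP} T.~M.~Leslie and J.~Peszek, \emph{Topological and purely topological alignment dynamics}, arXiv:2601.11828.

\bibitem{Mar} S.~Martin, \emph{Multi-agent flocking under topological interactions}, Systems Control Lett. 69 (2014), 53--61.

\bibitem{MPT} J.~Morales, J.~Peszek and E.~Tadmor, \emph{Flocking with short-range interactions}, J. Stat. Phys. 176 (2019), 382--397.

\bibitem{MT} S.~Motsch and E.~Tadmor, \emph{A new model for self-organized dynamics and its flocking behavior}, J. Stat. Phys. 144 (2011), 923--947.

\bibitem{Sh} R.~Shvydkoy, \emph{On kinetic alignment models with rough communication kernel}, arXiv:2610.41047.

\bibitem{ST} R.~Shvydkoy and E.~Tadmor, \emph{Topologically-based fractional diffusion and emergent dynamics with short-range interactions}, SIAM J. Math. Anal. 52 (2020), 5792--5839; arXiv:1806.01371.

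\bibitem{TT} E.~Tadmor and C.~Tan, \emph{Critical thresholds in flocking hydrodynamics with non-local alignment}, Philos. Trans. R. Soc. A 372 (2014), 20130401.

\bibitem{Tal} G.~Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976), 697--718.

\bibitem{Tou} G.~T.~Toussaint, \emph{The relative neighbourhood graph of a finite planar set}, Pattern Recognition 12 (1980), 261--268.

\end{thebibliography}

\end{document}
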